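\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\maxten}{\otimes_{\max}}
\newcommand{\minten}{\otimes_{\min}}
\newcommand{\ce}{C^*_{\rm e}}
\newcommand{\Bdb}{\mathbb{B}}
\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Kdb}{\mathbb{K}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Zdb}{\mathbb{Z}}

\begin{document}

\title[$C^*$-nuclearity, exactness and weak expectation]
{$C^*$-nuclearity, exactness and weak expectation: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the theorem of Blecher and Duncan that an
operator algebra is $C^*$-nuclear precisely when it is exact and has
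the algebra weak expectation property. The only theorem quoted in it
is the factorization of completely bounded maps. Their original
statement also has a clause about the $C^*$-envelope. We prove this
clause for algebras with the unique extension property, and show by
an example that one direction of it is false in general.
\end{abstract}

\maketitle

\section{Introduction}

Nuclearity of a $C^*$-algebra splits into two weaker conditions,
Kirchberg's {\em exactness} and Lance's {\em weak expectation
property} (WEP). Blecher and Duncan carried this over to
nonselfadjoint algebras. They showed in \cite[Theorem 5.5]{BD} that
a unital operator algebra is {\em $C^*$-nuclear} precisely when it is
exact and has their {\em algebra weak expectation property} (AWEP).
(Numbered references to \cite{BD} are to the arXiv version.) Our aim
is to obtain this directly from the definitions.

The known proof has several layers. To get exactness from
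$C^*$-nuclearity, one shows that the maximal tensor product preserves
extensions, using maximal $C^*$-covers and a theory of subextensions,
and then applies \cite[Theorem 14.4.1]{ER}. The converse in \cite{BD}
uses weak expectations into the bidual of the maximal $C^*$-cover,
and its main step is delegated to the tensorial characterization of
exactness in \cite[Theorem 17.1]{Pisbook}. The parallel theory for
operator systems \cite{KPTT} also goes through such a
characterization.

We use none of these results. In one direction we factor through a
matrix algebra, and only then choose the $C^*$-algebra to which the
AWEP is applied, so that it contains the operators occurring in the
factorization. In the other direction we write down a tensor and a
pair of commuting representations which show that its minimal and
maximal norms differ. Both ingredients are old. The factorization is
the idea behind nuclear embeddability of exact $C^*$-algebras and
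behind \cite[Theorem 17.1]{Pisbook}. The tensor comes from the
diagonal argument of Kirchberg and Pisier \cite{Kir,Pis1} (see also
\cite[Section 3.9]{BO}). What we contribute is the short route from
these to the theorem, all of which is in Section \ref{main}. Section
\ref{ext} checks that no work is concealed in our choice among the
definitions of exactness.

Theorem 5.5 of \cite{BD} makes a second assertion, namely that
subexactness together with the AWEP is equivalent to
$C^*$-nuclearity together with nuclearity of the $C^*$-envelope.
{\em This cannot be proved as stated: the first two conditions do not
make the envelope nuclear.} The argument for it relied on the AWEP
passing to the WEP of the envelope, and Blecher and Duncan reported
in an erratum \cite{BDerr} that this step appears to need further
hypotheses. In Section \ref{env} we prove all the other implications
in the second assertion, and the whole of it under the unique
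extension property. Section \ref{exam} gives a counterexample to the
remaining implication. We have seen only the abstract of
\cite{BDerr}, and claim no priority over that note.

As to notation, an operator algebra is a closed subalgebra of some
$B(H)$, and $\ce(A)$ is its $C^*$-envelope; see \cite{BLM}. The
symbol $\otimes$ alone is the algebraic tensor product, and maps act
on matrices entrywise. A {\em commuting pair} $(\rho,\sigma)$ for $A$
and $D$ consists of completely contractive homomorphisms of $A$ and
$D$ into one $C^*$-algebra, with commuting ranges. We put
$(\rho\odot\sigma)(a\otimes d)=\rho(a)\sigma(d)$. By definition, the
norm of $x\in M_k(A\otimes D)$ in $A\maxten D$ is the supremum of
$\|(\rho\odot\sigma)(x)\|$ over all commuting pairs. It dominates the
spatial norm $\|x\|_{\min}$. Contractive homomorphisms between
$C^*$-algebras are $*$-homomorphisms, and
$\|(u\otimes I)(x)\|_{\min}\leq\|u\|_{\rm cb}\|x\|_{\min}$ for
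completely bounded $u$.

Lastly we state the Haagerup--Paulsen--Wittstock factorization
theorem \cite[Theorems 8.2 and 8.4]{Pau}, in the case we need. If
$F\subset M_n$ is a subspace and $u:F\to B(H)$ is linear, then there
are a $*$-representation $\pi:M_n\to B(L)$ and operators
$V,W:H\to L$ with
\[
u(y)=V^*\pi(y)W \quad (y\in F), \qquad \|V\|\,\|W\|\leq\|u\|_{\rm cb}.
\]

\section{Exactness and weak expectation}\label{main}

\begin{definition}\label{defs}
Let $A$ be an operator algebra.
\begin{enumerate}
\item[(i)] $A$ is {\em $C^*$-nuclear} if $A\maxten D=A\minten D$
completely isometrically for all $C^*$-algebras $D$.
\item[(ii)] $A$ has the {\em AWEP} if $A\maxten D\to B\maxten D$ is a
complete isometry whenever $B$ and $D$ are $C^*$-algebras and $B$
contains $A$ completely isometrically as a subalgebra.
\item[(iii)] $A$ is {\em exact} if for each finite dimensional
subspace $E\subset A$ and each $\lambda>1$ there is a one-to-one
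complete contraction $\varphi$ of $E$ into some $M_n$, whose inverse
$\varphi^{-1}:\varphi(E)\to E$ has
$\|\varphi^{-1}\|_{\rm cb}\leq\lambda$.
\end{enumerate}
\end{definition}

The first two notions are from \cite{BD}; for $C^*$-algebras they are
nuclearity and the WEP. The third is Pisier's exactness for operator
spaces, with constant $1$ \cite{Pis1}. No identity is needed in the
next result.

\begin{theorem}\label{thm}
An operator algebra $A\subset B(H)$ is $C^*$-nuclear if and only if
it is exact and has the AWEP.
\end{theorem}

\begin{proof}
($\Leftarrow$) \ Let $D$ be a $C^*$-algebra, let
$x\in M_k(A\otimes D)$, and let $\lambda>1$. Choose a finite
dimensional $E\subset A$ with $x\in M_k(E\otimes D)$, and take
$\varphi:E\to M_n$ as in (iii). Factoring $\varphi^{-1}$ gives
\begin{equation}\label{fac}
a=V^*\pi(\varphi(a))W \quad (a\in E), \qquad \|V\|\,\|W\|\leq\lambda,
\end{equation}
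with $\pi:M_n\to B(L)$ a $*$-representation. Put $B=B(H\oplus L)$.
Extending operators by zero, we regard $A$ and $\pi(M_n)$ as
subalgebras of $B$, and $V,W$ as elements of $B$. Then \eqref{fac} is
an identity in $B$. So every commuting pair $(\rho,\sigma)$ for $B$
and $D$ satisfies
\[
(\rho\odot\sigma)(x)=
\rho(V)^*\,(\rho\pi\odot\sigma)\big((\varphi\otimes I)(x)\big)\,\rho(W),
\]
where the outer factors multiply each entry. Now $\rho\pi\odot\sigma$
is a $*$-homomorphism on the $C^*$-algebra $M_n\otimes D=M_n(D)$, so
it is completely contractive. Hence
$\|x\|_{B\maxten D}\leq\lambda\|x\|_{\min}$. By the AWEP the left
side equals $\|x\|_{A\maxten D}$, and we let $\lambda\to1$.

($\Rightarrow$) \ For $B$ and $D$ as in (ii), restricting commuting
pairs from $B$ to $A$ gives
\[
\|x\|_{\min}\leq\|x\|_{B\maxten D}\leq\|x\|_{A\maxten D},
\qquad x\in M_k(A\otimes D).
\]
So $C^*$-nuclearity implies the AWEP.

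Now suppose that (iii) fails for some $E$ and $\lambda>1$. Since $E$
generates a separable $C^*$-algebra, it has a completely isometric
copy in $B(\ell^2)$. Let $\varphi_r:E\to M_r$ take the upper left
$r\times r$ corner of this copy. For any $C^*$-algebra $D$ and
$y\in E\otimes D$, the norms $\|(\varphi_r\otimes I)(y)\|$ increase
to $\|y\|_{\min}$. No $\varphi_n$ is as required in (iii), so there
are $x_n\in E\otimes M_{m_n}$ with
\[
\|x_n\|=1, \qquad \|(\varphi_n\otimes I)(x_n)\|\leq 1/\lambda .
\]
Write $x_n=\sum_i a_i\otimes d_{i,n}$ for a basis $(a_i)$ of $E$.
Each sequence $(d_{i,n})_n$ is bounded, because the coordinate
functionals on $E$ are completely bounded. Let
$Q=\prod_n M_{m_n}/\bigoplus_n M_{m_n}$, the bounded sequences modulo
the null sequences. Denoting classes by square brackets, set
$\dot x=\sum_i a_i\otimes[d_{i,n}]\in E\otimes Q$. Then
\begin{equation}\label{small}
\|\dot x\|_{\min}=\sup_r\|(\varphi_r\otimes I)(\dot x)\|
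=\sup_r\,\limsup_n\|(\varphi_r\otimes I)(x_n)\|\leq 1/\lambda ,
\end{equation}
since $\varphi_r$ is a corner of $\varphi_n$ when $n\geq r$. On the
other hand, $\rho(a)=[a\otimes 1]$ and $\sigma([d_n])=[1\otimes d_n]$
define a commuting pair for $A$ and $Q$ with values in
\[
\textstyle\prod_n B(H\otimes\Cdb^{m_n})\big/
\bigoplus_n B(H\otimes\Cdb^{m_n}),
\]
and $(\rho\odot\sigma)(\dot x)=[x_n]$ has norm $1$. Thus
$\|\dot x\|_{A\maxten Q}\geq1>\|\dot x\|_{\min}$, and $A$ is not
$C^*$-nuclear.
\end{proof}

{\bf Remark.} As in \cite[Definition 4.1]{BD}, the embeddings in (ii)
need not be unital. This is only a convenience. If $H$ is infinite
dimensional, replace $L$ by the closed span of $\pi(M_n)WH$. Then
$\dim L\leq\dim H$, so we may take $L\subset H$ and $B=B(H)$.

\section{Exactness and extensions}\label{ext}

Exactness may also be defined by short exact sequences. The
definitions are known to agree (see \cite{Pis1},
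\cite[Section 14.4]{ER} and \cite[Proposition 5.2]{BD}). We include a
proof so that Theorem \ref{thm} is fully established for each of
them. Condition (ii) below is the {\em OA-exactness} of \cite{BD}.
Put $\Bdb=B(\ell^2)$, and let $\Kdb$ be its ideal of compact
operators.

\begin{proposition}\label{seq}
For an operator algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is exact.
\item[(ii)] For every operator algebra $B$, and every closed ideal
$J\subset B$ with a contractive approximate identity, the canonical
map
\[
(A\minten B)/(A\minten J)\to A\minten(B/J)
\]
is a surjective complete isometry.
\item[(iii)] The same holds for $B=\Bdb$ and $J=\Kdb$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii) \ We first note that
\begin{equation}\label{dist}
\inf_{e\in J}\|y-ye\|\leq\|y+M_r(J)\|, \qquad y\in M_r(B).
\end{equation}
Indeed, let $p$ be a weak* cluster point of the approximate identity,
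in the bidual of a $C^*$-algebra containing $B$. Then $jp=j$ for
$j\in J$. So $p$ is a contractive idempotent, that is, a projection.
For $z\in M_r(J)$ we get $\|y-yp\|=\|(y+z)(1-p)\|\leq\|y+z\|$. As
$y-yp$ is in the weak* closure of the convex set $\{y-ye:e\in J\}$,
the Hahn--Banach theorem gives \eqref{dist}.

Take $E,\lambda,\varphi$ as in Definition \ref{defs}(iii). Let
$x\in M_k(E\otimes B)$ have image $\dot x\in M_k(E\otimes(B/J))$, and
put $y=(\varphi\otimes I)(x)\in M_{kn}(B)$. The distance from $x$ to
$M_k(A\minten J)$ is at most
\[
\inf_{e\in J}\|x-x(1\otimes e)\|_{\min}
\leq\lambda\inf_{e\in J}\|y-ye\|
\leq\lambda\|(\varphi\otimes I)(\dot x)\|
\leq\lambda\|\dot x\|_{\min}.
\]
Let $\lambda\to1$. The canonical map is a complete contraction with
dense range, and we have shown that it is completely isometric on a
dense subspace. This gives (ii).

(ii) $\Rightarrow$ (iii) \ This is a special case.

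(iii) $\Rightarrow$ (i) \ If $A$ is not exact, take $x_n$ and
$\dot x$ from the proof of Theorem \ref{thm}. Place $\prod_nM_{m_n}$
block diagonally in $\Bdb$, so that $Q\subset\Bdb/\Kdb$ and
$x=\bigoplus_nx_n\in E\otimes\Bdb$ lifts $\dot x$. The diagonal
blocks of any $z\in A\minten\Kdb$ tend to $0$, so $\|x+z\|\geq1$. By
\eqref{small}, (iii) fails.
\end{proof}

\section{Subexactness and the $C^*$-envelope}\label{env}

We turn to the second assertion of \cite[Theorem 5.5]{BD}. From now
on $A$ is unital. It is {\em subexact} if it embeds completely
isometrically as a subalgebra of an exact $C^*$-algebra. It has the
{\em unique extension property} (UEP) if each unital
$*$-representation $\rho$ of $\ce(A)$ is the only unital completely
positive extension of $\rho|_A$ to $\ce(A)$.

\begin{corollary}\label{cor}
Let $A$ be a unital operator algebra.
\begin{enumerate}
\item[(i)] If $A$ is $C^*$-nuclear and $\ce(A)$ is nuclear, then $A$
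is subexact and has the AWEP.
\item[(ii)] If $A$ is subexact and has the AWEP, then $A$ is
$C^*$-nuclear.
\item[(iii)] If $A$ is $C^*$-nuclear and has the UEP, then $\ce(A)$
is nuclear.
\end{enumerate}
In particular, the converse of {\rm (i)} holds for algebras with the
UEP.
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{thm} to $A$ and to $\ce(A)$. For (ii),
note that exactness passes to subalgebras by its definition, and
apply the theorem again.

Part (iii) is Pisier's multiplicative domain argument \cite{Pis2};
compare \cite{GL,Har} for operator systems. By unitizing and cutting
down, it is enough to consider a unital $C^*$-algebra $D$ and a
commuting pair $(\rho,\sigma)$ of unital $*$-representations of
$\ce(A)$ and $D$ on a Hilbert space. The map $\rho|_A\odot\sigma$ is
a unital complete contraction on $A\minten D$. By Arveson's extension
theorem it has a unital completely positive extension $\Phi$ to
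$\ce(A)\minten D$. The UEP gives $\Phi(b\otimes1)=\rho(b)$ for
$b\in\ce(A)$. Since $\Phi$ is a $*$-homomorphism on $1\otimes D$,
that algebra lies in its multiplicative domain, and so
$\Phi(b\otimes d)=\rho(b)\sigma(d)$. Thus $\rho\odot\sigma$ is
contractive for the minimal norm.
\end{proof}

\section{An example}\label{exam}

The converse of Corollary \ref{cor}(i) fails without an extra
hypothesis. We place the disk algebra in a nonnuclear $C^*$-algebra,
and adjoin a selfadjoint ideal which prevents the envelope from
discarding any part of it. For this use of an ideal see
\cite[Section 3]{HRS}, which builds on a construction of Kirchberg
and Wassermann.

\begin{proposition}\label{counter}
There is a separable unital operator algebra $A$ which is subexact
and $C^*$-nuclear, and hence has the AWEP, such that $\ce(A)$ is not
nuclear and does not have the WEP.
\end{proposition}

\begin{proof}
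Choi \cite{Choi} showed that the Cuntz algebra $\mathcal O_2$, which
is nuclear, contains unitaries $u,v$ with $u^2=v^3=1$ generating a
nonnuclear $C^*$-algebra $G$. Write $v=e^{ih}$ with $h$ selfadjoint
in $C^*(v)$, and let $t$ be a positive multiple of $u+ih$ with
$\|t\|<1$. As $u$ is selfadjoint, $t$ generates $G$.

Put $N=C(\Tdb)\oplus\mathcal O_2$ and $s=z\oplus t\in N$, where $z$
is the coordinate function. Let $A_0$ be the closed algebra generated
by $1$ and $s$. Let $c(N)$ be the $C^*$-algebra of convergent
sequences $a=(a_n)$ in $N$, write $a_\infty=\lim_na_n$, and define
\[
A=\{a\in c(N):a_\infty\in A_0\}.
\]
Since $c(N)=C(\Ndb\cup\{\infty\})\minten N$ is nuclear, $A$ is
subexact. Let $\iota_n:N\to A$ be the inclusion of the $n$th
coordinate, and $\iota_\infty:A_0\to A$ the inclusion as constant
sequences.

First, $A_0$ is $C^*$-nuclear, by the usual argument for the disk
algebra (cf.\ \cite[6.2.5]{BLM}). Let $(\rho,\sigma)$ be a commuting
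pair on a Hilbert space $K$, for $A_0$ and a $C^*$-algebra $D$.
Cutting down by $\rho(1)$, we may assume that $\rho$ is unital. The
contraction $S=\rho(s)$ commutes with the selfadjoint set
$\sigma(D)$, and hence so does $C^*(1,S)$. Sch\"affer's unitary power
dilation $U$ of $S$ on $\ell^2(\Zdb,K)$ has all its entries in
$C^*(1,S)$ \cite{Sch}, so it commutes with the range of
$\sigma^{(\infty)}$. Since $C(\Tdb)$ is nuclear, for
$d_0,\dots,d_m\in M_k(D)$ we have
\[
\Big\|\sum_jS^j\sigma(d_j)\Big\|
\leq\Big\|\sum_jU^j\sigma^{(\infty)}(d_j)\Big\|
\leq\Big\|\sum_jz^j\otimes d_j\Big\|_{\min}
\leq\Big\|\sum_js^j\otimes d_j\Big\|_{\min}.
\]
The claim follows by density.

Next let $(\rho,\sigma)$ be a commuting pair on $K$ for $A$ and $D$.
The projections $p_n=\rho(\iota_n(1))$ and $p_\infty=1-\sum_np_n$ are
mutually orthogonal, and commute with $\rho(A)$ and $\sigma(D)$.
Moreover
\[
\rho(a)p_n=\rho(\iota_n(a_n))p_n, \qquad a\in A,\quad 1\leq n\leq\infty.
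\]
For $n=\infty$ this holds because $a-\iota_\infty(a_\infty)$ is a
norm limit of finitely supported sequences. Thus on $p_nK$ the map
$\rho\odot\sigma$ is evaluation at $n$ followed by
$\rho\iota_n\odot\sigma$. This composition is completely contractive
for the minimal norm, since $N$ and $A_0$ are $C^*$-nuclear. Taking
the direct sum over $1\leq n\leq\infty$, we see that $A$ is
$C^*$-nuclear.

Let $B$ be the $C^*$-subalgebra of $c(N)$ generated by $A$. The
canonical epimorphism $B\to\ce(A)$ is one-to-one on $A$. If $b$ is in
its kernel then so is $\iota_n(1)b=\iota_n(b_n)\in A$, for every
$n\in\Ndb$, and hence $b=0$. Therefore $\ce(A)=B$.

Finally, $(s^*s)^n\to1\oplus0$, so
$0\oplus G\subset C^*(1,s)\subset C(\Tdb)\oplus G$. Let
$\alpha:G\to B$ send $g$ to the constant sequence $0\oplus g$, and
let $\beta:B\to G$ send $b$ to the second component of $b_\infty$.
These are $*$-homomorphisms with $\beta\alpha=I_G$. If $B$ were
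nuclear, then for every $C^*$-algebra $D$ and $y\in G\otimes D$ we
would have
\[
\|y\|_{G\maxten D}\leq\|(\alpha\otimes I)(y)\|_{B\maxten D}
=\|(\alpha\otimes I)(y)\|_{\min}=\|y\|_{\min},
\]
contradicting the choice of $G$. So $B$ is not nuclear. It is exact,
being a subalgebra of $c(N)$, and so by Theorem \ref{thm} it does not
have the WEP.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D. P. Blecher and B. L. Duncan, {\em Nuclearity-related
properties for nonselfadjoint algebras}, J. Operator Theory {\bf 65}
(2011), 47--70; arXiv:0804.0028.

\bibitem{BDerr} D. P. Blecher and B. L. Duncan, {\em Errata to
``Nuclearity-related properties for nonselfadjoint algebras''}, J.
Operator Theory {\bf 65} (2011), 471--473.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras
and their modules---an operator space approach}, Oxford Univ. Press,
2004.

\bibitem{BO} N. P. Brown and N. Ozawa, {\em $C^*$-algebras and
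finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math.
Soc., 2008.

\bibitem{Choi} M.-D. Choi, {\em A simple $C^*$-algebra generated by
two finite-order unitaries}, Canad. J. Math. {\bf 31} (1979),
867--880.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, {\em Operator spaces},
Oxford Univ. Press, 2000.

\bibitem{GL} V. P. Gupta and P. Luthra, {\em Operator system
nuclearity via $C^*$-envelopes}, arXiv:1408.4312.

\bibitem{Har} S. J. Harris, {\em Ubiquity of counterexamples to the
Smith--Ward problem}, arXiv:2607.11001.

\bibitem{HRS} A. Humeniuk, C. Ramsey and M. Scherer, {\em A
$C^*$-cover lattice dichotomy}, arXiv:2601.05088.

\bibitem{KPTT} A. S. Kavruk, V. I. Paulsen, I. G. Todorov and M.
Tomforde, {\em Quotients, exactness, and nuclearity in the operator
system category}, Adv. Math. {\bf 235} (2013), 321--360.

\bibitem{Kir} E. Kirchberg, {\em On subalgebras of the CAR-algebra},
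J. Funct. Anal. {\bf 129} (1995), 35--63.

\bibitem{Pau} V. I. Paulsen, {\em Completely bounded maps and
operator algebras}, Cambridge Univ. Press, 2002.

\bibitem{Pis1} G. Pisier, {\em Exact operator spaces}, Ast\'erisque
{\bf 232} (1995), 159--186.

\bibitem{Pis2} G. Pisier, {\em A simple proof of a theorem of
Kirchberg and related results on $C^*$-norms}, J. Operator Theory
{\bf 35} (1996), 317--335.

\bibitem{Pisbook} G. Pisier, {\em Introduction to operator space
theory}, Cambridge Univ. Press, 2003.

\bibitem{Sch} J. J. Sch\"affer, {\em On unitary dilations of
contractions}, Proc. Amer. Math. Soc. {\bf 6} (1955), 322.

\end{thebibliography}

\end{document}
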